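\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}
\newtheorem*{exm*}{Example}

\renewcommand{\theenumi}{\textnormal{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\models}{\vDash}
\newcommand{\ind}{\mathrel{\perp\mkern-9.5mu\perp}}
\newcommand{\nind}{\mathrel{\not\mkern-2mu\perp\mkern-9.5mu\perp}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\tp}{tp}
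\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\tS}{S}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\Th}{Th}

\begin{document}

\title{Superstability of unidimensional metric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Hrushovski's theorem that unidimensional theories are superstable fails in continuous logic.
  We prove that a countable unidimensional continuous theory is superstable if and only if some non-compact type-definable set is.
  When there is an $\aleph_0$-stable such set, the theory is uncountably categorical if and only if all its type-definable groups are definable.
  The proof of superstability uses neither minimal types nor definable groups.
  It rests on two properties of all countable unidimensional theories:
  \begin{enumerate}
  \item uniformly convergent sequences of types can be lifted to additional variables; and
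  \item non-orthogonality to a type-definable set is witnessed locally uniformly.
  \end{enumerate}
\end{abstract}

\maketitle

\section*{Introduction}

A stable theory is \emph{unidimensional} if no two of its non-algebraic types are orthogonal.
In classical logic the uncountably categorical theories are the basic examples, and Hrushovski \cite{Hru90} proved, in answer to a question of Shelah, that every unidimensional theory is superstable.
His proof analyses the universe in a minimal type.
The analysis gives rise to type-definable groups, and the decisive point is that in a stable theory such a group is an intersection of definable ones.

In continuous logic, Ben Yaacov \cite{Ben10b} proved that the type-definable groups of an $\aleph_0$-stable theory are definable, and asked whether stable theories have enough definable groups.
Hanson \cite{Han20} observed that even in a superstable theory a type-definable subgroup need not be an intersection of definable subgroups.
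Minimal types may be missing as well: there are none in Hilbert spaces.
Thus neither ingredient of Hrushovski's argument is available, and in fact its conclusion is false.
The counterexample is a familiar theory, although we have not found its unidimensionality recorded.

\begin{exm*}
  Let $T$ be a completion of the theory $ACMVF$ of \cite{Ben14}.
  Its models are the projective lines over complete algebraically closed fields with a non-trivial ultrametric absolute value.
  The language is countable, and it is proved there that $T$ eliminates quantifiers and is stable but not superstable.

  Let $K$ be the field of an $\aleph_1$-saturated model, and let $a \notin K$ belong to the field of an elementary extension.
  Since $K$ is complete, $r = \inf_{b \in K} |a-b|$ is positive.
  Choose $b_n \in K$ with $|a-b_n| \to r$.
  The conditions $|y-b_n| \leq |a-b_n|$ are closed and consistent, so some $b \in K$ satisfies them all, and then $|a-b| = r$.
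  The values of $K$ are dense in $[0,\infty)$, so saturation also yields $c \in K$ with $|c| = r$.
  The element $t = (a-b)/c$ is interdefinable with $a$ over $K$ and satisfies
  \begin{gather*}
    |t-m| = \max(1,|m|) \qquad \text{for all } m \in K.
  \end{gather*}
  This determines the value of every polynomial in $t$ over $K$, and hence the type of $t$ over $K$, independently of $a$.
  Any two non-algebraic $1$-types over $K$ therefore have interdefinable realisations.
  By Lemma~\ref{lem:Orth}\ref{item:OrthReal} below, $T$ is unidimensional.
\end{exm*}

The purpose of this paper is to determine what remains of Hrushovski's theorem.
We show that superstability can only fail if it fails in every non-compact type-definable set.

\begin{thm*}
  Let $T$ be a unidimensional continuous theory in a countable language.
  Let $X$ be any non-compact set, in a possibly imaginary sort, which is type-definable over countably many parameters.
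  \begin{enumerate}
  \item Every type over those parameters is analysable in $X$ in at most $\omega$ steps.
  \item For every $\lambda \geq 2^{\aleph_0}$, the theory $T$ is $\lambda$-stable if and only if $X$ is.
    In particular, $T$ is superstable if and only if $X$ is.
  \item If $X$ is $\aleph_0$-stable, then $T$ is uncountably categorical if and only if every type-definable group is definable.
  \end{enumerate}
\end{thm*}

The set of realisations of a minimal type is $\aleph_0$-stable.
Hence Hrushovski's theorem holds for every countable continuous theory which has a minimal type, and in particular for every one which interprets an infinite discrete structure, whether or not it has enough definable groups.
The third item is a converse to the main theorem of \cite{Ben10b}: for the theories in question, definability of groups characterises $\aleph_0$-stability.

Our argument uses Baire category, which is why the language is countable, whereas \cite{Hru90} allows any language.
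The use of Baire category in this problem is not new.
It appears, for topologies defined in terms of forking, in the work of Pillay \cite{Pil03} and Shami \cite{Sha11} on countable simple theories, which builds on an unpublished proof by Hrushovski for countable stable ones.
That work relies on types of rank one and on elimination of $\exists^\infty$.
Here there are no ranks to add up, and we use chains of models of length $\omega_1$ in their place.
The third item also uses the binding group of Zilber and Hrushovski, for which we follow \cite[Chapter~7]{Pil96}.

In Section~\ref{sec:Types} we introduce the uniform topology on types and collect some facts on orthogonality.

In Section~\ref{sec:Lifting} we show that in a unidimensional theory uniformly convergent sequences of types can be lifted (Proposition~\ref{prp:Lift}).

In Section~\ref{sec:Uniform} we combine this with a category argument to prove that non-orthogonality to $X$ is locally uniform (Theorem~\ref{thm:Uniform}).

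In Section~\ref{sec:Main} we deduce the first two items of the theorem.

In Section~\ref{sec:Groups} we prove the third.

\medskip

Our references for continuous logic and for stability in this setting are \cite{BBHU08,BU10,Ben10a}.
Definable sets, type-definable sets and type-definable groups are understood as in \cite{Ben10b}.

\section{Types and orthogonality}
\label{sec:Types}

Throughout, $T$ is a complete stable theory in a countable language whose models are not compact, and we work in a monster model.

\subsection{Conventions}

Elements may be imaginary, and those of the home sort are called \emph{real}.
A countable tuple of imaginaries counts as a single imaginary.
Every imaginary is definable over a countable real tuple.
The operators $\dcl$ and $\acl$ are computed with imaginaries, we write $\stp(a/A)$ for $\tp(a/\acl(A))$, and we do not distinguish a model from its expansion by imaginaries.
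A \emph{formula} is a definable predicate without parameters.
For a given tuple of variables the formulae form a separable space.

We shall use the following facts from \cite{BU10,Ben10a} without further mention.

\begin{fct}
  \begin{enumerate}
  \item Independence is invariant, symmetric and transitive, and has finite character and the extension property.
    It has \emph{local character}: for every $a$ and $A$ there is a countable $A_0 \subseteq A$ with $a \ind_{A_0} A$.
  \item Types over algebraically closed sets are stationary.
    A stationary $p \in \tS_x(A)$ has an $A$-definable definition $d_p\varphi(y)$ for each formula $\varphi(x,y)$, and these definitions give its non-forking extensions.
    Conversely, if the definitions of a stationary type are over a subset $A_0$ of its domain, then it does not fork over $A_0$ and its restriction to $A_0$ is stationary.
  \item A Morley sequence $(a_n)_{n<\omega}$ in a stationary type $p$ is an indiscernible set, and $d_p\varphi(b) = \lim_n \varphi(a_n,b)$ for all $b$.
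    In particular, the canonical base $\Cb(p)$ is definable over the sequence.
  \end{enumerate}
\end{fct}

We write $p|B$ for the non-forking extension of a stationary type $p$ to $B$, and $p\rest_B$ for a restriction.
The type of a Morley sequence in $p$ is $p^{(\omega)}$, and $(c,b) \models p^{(\omega)}$ means that the element $c$ followed by the sequence $b$ realises it.
By transitivity and finite character, for any sequence $\bar a = (a_k)_{k<\omega}$,
\begin{gather}
  \label{eq:Chain}
  \bar a \nind_M b \quad \Longrightarrow \quad a_k \nind_M a_{<k}\,b \ \text{ for some } k.
\end{gather}

\begin{dfn}
  A type-definable set $X$ is \emph{$\lambda$-stable} if for every model $M$ of density character at most $\lambda$ over which $X$ is defined, the space $\tS_X(M)$ of types of members of $X$ has density character at most $\lambda$ in the usual metric on types.
  It is \emph{superstable} if it is $\lambda$-stable for all large enough $\lambda$.
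\end{dfn}

Thus $T$ is $\lambda$-stable if and only if its home sort is, and then so is every imaginary sort.

\begin{lem}
  \label{lem:Approx}
  Let $X$ be $\lambda$-stable and defined over a model $M$ of density character at most $\lambda$.
  Then there is $M' \succeq M$, of density character at most $\lambda$, such that every finite tuple from $X$ can be moved arbitrarily close to $M'$ by automorphisms fixing $M$.
\end{lem}
\begin{proof}
  Let $M_0 = M$, let $M_{j+1} \succeq M_j$ have density character at most $\lambda$ and realise a dense subset of $\tS_X(M_j)$, and let $M'$ be the completion of the union.
  Given $(z_0,\ldots,z_{k-1}) \in X^k$ and $\varepsilon > 0$, move the tuple at step $j$ by an automorphism fixing $M_j$, so that $z_j$ comes within $\varepsilon$ of a point of $M_{j+1}$.
  The later steps fix that point.
\end{proof}

\subsection{The uniform topology}

Between the logic topology and the metric topology on types lies a third one, which compares their definitions.

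\begin{dfn}
  For stationary types $p$ and $q$ in the variable $x$ and a formula $\varphi(x,y)$, let
  \begin{gather*}
    \partial_\varphi(p,q) = \sup_y \, \bigl| d_p\varphi(y) - d_q\varphi(y) \bigr|.
  \end{gather*}
  We say that $p_i \to p$ \emph{uniformly} if $\partial_\varphi(p_i,p) \to 0$ for every $\varphi$.
\end{dfn}

These notions are unaffected by passing to non-forking extensions, and the supremum may be computed in any model over which $p$ and $q$ are defined.
It is enough to consider a countable dense family of formulae $\varphi(x,y)$ with $y$ a finite real tuple.
The uniform topology on $\tS_x(M)$ is therefore metrisable.
It is completely metrisable, since a Cauchy sequence converges uniformly to any of its accumulation points in the logic topology.
A type $p \in \tS_x(M)$ is non-algebraic if and only if $\inf_{m \in M} d(x,m)^p > 0$, so the non-algebraic types form a uniformly open set.

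\begin{lem}
  \label{lem:Unif}
  \begin{enumerate}
  \item \label{item:UnifPower}
    If $p_i \to p$ uniformly in $\tS_x(M)$, then $p_i^{(\omega)} \to p^{(\omega)}$ uniformly.
  \item \label{item:UnifDirected}
    Let $(M_s)$ be a directed family of elementary submodels of $M$ with dense union, and let $q \in \tS_x(M)$.
    Then $q\rest_{M_s} \to q$ uniformly.
  \item \label{item:UnifSets}
    If $A_0 \subseteq A_1 \subseteq \ldots$ has union $A$, then $\stp(a/A_n) \to \stp(a/A)$ uniformly.
  \end{enumerate}
\end{lem}
\begin{proof}
  For the first item, let $p,p',q$ be types over $M$ and let $\varphi(x,x',y)$ be a formula.
  If $c \models q|Mb$ then $d_{p \otimes q}\varphi(b) = d_p\varphi(c,b)$.
  Hence $\partial_\varphi(p \otimes q, p' \otimes q) \leq \partial_\varphi(p,p')$, where on the right $x'$ counts as a parameter variable.
  By symmetry the same holds for the other factor.
  Changing one factor at a time we obtain the assertion for finite Morley powers, and this is enough.

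  For the second, fix $\varphi$ and $\varepsilon > 0$.
  Some predicate $\psi(y)$ defined over some $M_s$ is everywhere within $\varepsilon$ of $d_q\varphi$.
  Let $M_t \supseteq M_s$ and $q_t = q\rest_{M_t}$.
  Then $d_{q_t}\varphi$ agrees with $d_q\varphi$ on $M_t$, so $|d_{q_t}\varphi - \psi| \leq \varepsilon$ holds in $M_t$, and therefore everywhere.
  Thus $\partial_\varphi(q_t,q) \leq 2\varepsilon$.

  For the third, choose by induction models $M_n \supseteq A_nM_{n-1}$ such that $M_n \ind_{A_nM_{n-1}} aA$, starting with $M_{-1} = \emptyset$.
  By transitivity $M_n \ind_{A_n} aA$.
  So $\tp(a/M_n)$ is a non-forking extension of $\stp(a/A_n)$, and if $M$ is the completion of $\bigcup M_n$ then $\tp(a/M)$ is a non-forking extension of $\stp(a/A)$.
  Now apply the second item.
\end{proof}

\subsection{Orthogonality and internality}

\begin{dfn}
  Two types $p,q$ over a model $M$ are \emph{weakly orthogonal} if $a \ind_M b$ for all $a \models p$ and $b \models q$.
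  They are \emph{orthogonal} if $p|N$ and $q|N$ are weakly orthogonal for all $N \succeq M$.
  The theory $T$ is \emph{unidimensional} if no two non-algebraic types over a model, in any sorts, are orthogonal.
\end{dfn}

The next two lemmas are standard in classical logic (see \cite{Pil96}).
We include proofs which apply to metric structures.

\begin{lem}
  \label{lem:Orth}
  \begin{enumerate}
  \item \label{item:OrthPower}
    If $p,q \in \tS(M)$ are not orthogonal, then $p^{(\omega)}$ and $q^{(\omega)}$ are not weakly orthogonal.
  \item \label{item:OrthSat}
    If moreover $M$ is $\aleph_1$-saturated, then $p$ and $q$ are not weakly orthogonal.
  \item \label{item:OrthReal}
    If no two non-algebraic real $1$-types over an $\aleph_1$-saturated model are weakly orthogonal, then $T$ is unidimensional.
  \end{enumerate}
\end{lem}
\begin{proof}
  For the first two items let $a \models p|N$ and $b \models q|N$ be such that $a \nind_N b$.
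  Let $(a_nb_n)$ be a Morley sequence in $\tp(ab/N)$, so that $\bar a \models p^{(\omega)}$ and $\bar b \models q^{(\omega)}$.
  If $\bar a \ind_M \bar b$, then $(a_nb_n)$ is also a Morley sequence in $p \otimes q$.
  The types $\tp(ab/N)$ and $p \otimes q$ then have the same definitions, contradicting $a \nind_N b$.

  For the second item, take a separable $M_0 \preceq M$ over which $p$ and $q$ are defined, and a finite $B \subseteq N$ with $a \nind_{M_0} Bb$.
  Applying an automorphism over $M_0$ we may assume that $B \subseteq M$, and applying another over $M_0B$, that $ab \ind_{M_0B} M$.
  Then $a \models p$, $b \models q$ and $a \nind_M b$.

  For the third, let $M$ be $\aleph_1$-saturated and let $e \notin M$ be an imaginary.
  There are a countable real tuple $a$ with $e \in \dcl(a)$ and a countable $B \subseteq M$ such that $\tp(a/Be)$ has no forking extension to $Me$.
  Indeed, otherwise we could build a forking chain of length $\omega_1$.
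  We claim that
  \begin{gather}
    \label{eq:Dom}
    c \ind_M e \quad \Longrightarrow \quad c \ind_M a \qquad \text{for all } c.
  \end{gather}
  If $c$ is a counterexample then $a \nind_{Me} c$.
  Take a separable $M_0 \preceq M$ containing $B$ with $aec \ind_{M_0} M$.
  Then $c \ind_{M_0} e$ and $a \nind_{Be} M_0c$.
  Let $c' \in M$ realise $\tp(c/M_0)$.
  By stationarity $c'e \equiv_{M_0} ce$, so $\tp(a/Be)$ has a forking extension to $M_0c'e \subseteq Me$, a contradiction.

  Some coordinate of $a$ lies outside $M$.
  By \eqref{eq:Dom}, its type over $M$ is weakly orthogonal to every type to which $\tp(e/M)$ is.
  Doing this twice, we turn a pair of orthogonal non-algebraic types into a pair of weakly orthogonal non-algebraic real $1$-types.
\end{proof}

A type-definable set is non-compact if and only if it contains a non-algebraic type over any model over which it is defined.

\begin{lem}
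  \label{lem:Internal}
  Assume that $T$ is unidimensional.
  Let $X$ be non-compact and type-definable over $M$, and let $u \in \tS(M)$ be non-algebraic.
  \begin{enumerate}
  \item There are $(c,b) \models u^{(\omega)}$, $z \in X^\omega$ and $e \notin M$ such that
    \begin{gather*}
      e \in \dcl(Mc) \cap \dcl(Mbz).
    \end{gather*}
  \item If $t = \tp(e/M)$, then there are $b'$ and $z' \in X^\omega$ such that $(e,b') \models t^{(\omega)}$ and $e \in \dcl(Mb'z')$.
  \end{enumerate}
\end{lem}
\begin{proof}
  By Lemma~\ref{lem:Orth}\ref{item:OrthPower}, some realisation of $u^{(\omega)}$ forks over $M$ with some $z^* \in X^\omega$.
  By \eqref{eq:Chain} we may reorder it as $(c,b^*)$ with $c \nind_M b^*z^*$.
  Then $e^* = \Cb\bigl( \stp(b^*z^*/Mc) \bigr)$ belongs to $\acl(Mc)$ but not to $M$.
  The set $E$ of its conjugates over $Mc$ is compact, hence definable; let $e$ be its canonical parameter.
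  Then $e \in \dcl(Mc)$, and $e \notin M$ since $e^* \in \acl(e)$.

  Choose a dense sequence $(e^*_m)$ in $E$.
  Each $e^*_m$ is the canonical base of a conjugate $t_m$ of $\stp(b^*z^*/Mc)$ over $Mc$.
  Let $(b_{ml}z_{ml})_{m,l<\omega}$ be independent over $Mc$, with $b_{ml}z_{ml} \models t_m$.
  Every $e^*_m$ is definable over this family, and hence so is $e$.
  Each $b_{ml}$ realises $u^{(\omega)}|Mc$, so $c$ and all the entries of all the $b_{ml}$ form an independent set of realisations of $u$.
  Enumerate those entries as $b$, and the entries of the $z_{ml}$ as $z$.

  For the second item, let $(e_nz_n)_{n<\omega}$ be a Morley sequence in $\stp(ez/Mb)$ starting with $ez$.
  Since $e \ind_M b$, we have $(e_n) \models t^{(\omega)}$.
  Let $D = M \cup \{e_nz_n \colon n \geq 1\}$.
  The definitions of $\stp(ez/Mb)$ are over $D$, so $\tp(ez/D)$ is stationary and $ez \ind_D b$.
  Assume that $e'z \equiv_D ez$ and $e' \neq e$.
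  Moving $e'$ over $Dez$ we may assume that $ee'z \ind_D b$.
  Then $e'z \equiv_{Db} ez$, contradicting $e \in \dcl(Mbz)$.
  Thus $e \in \dcl(Dz)$, as desired.
\end{proof}

\section{Chains of models and lifting of limits}
\label{sec:Lifting}

In the absence of minimal types, a type which forks need not become algebraic after finitely many steps.
It does after countably many, and this will suffice.

\begin{lem}
  \label{lem:Exhaust}
  Let $(M_\alpha)_{\alpha<\omega_1}$ be an elementary chain, not necessarily continuous.
  Assume that every non-algebraic type in $\tS_x(M_\alpha)$ has a forking extension to $M_{\alpha+1}$.
  Then every type in $\tS_x(M_0)$ is realised in some $M_\alpha$.
\end{lem}
\begin{proof}
  Given $p_0 \in \tS_x(M_0)$, choose an increasing sequence $p_\alpha \in \tS_x(M_\alpha)$ such that $p_{\alpha+1}$ forks over $M_\alpha$ whenever $p_\alpha$ is not algebraic.
  By local character, $\bigcup p_\alpha$ does not fork over some $M_\beta$.
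  Then $p_\beta$ is algebraic, hence realised in $M_\beta$.
\end{proof}

\emph{From now on $T$ is unidimensional.}

\begin{lem}
  \label{lem:SatChain}
  Let $(M_\alpha)_{\alpha<\omega_1}$ be a strictly increasing elementary chain of $\aleph_1$-saturated models.
  Then every type over $M_0$ is realised in some $M_\alpha$.
\end{lem}
\begin{proof}
  Let $c \in M_{\alpha+1} \smallsetminus M_\alpha$.
  By Lemma~\ref{lem:Orth}\ref{item:OrthSat}, every non-algebraic type over $M_\alpha$ has a realisation which forks with $c$ over $M_\alpha$.
  So Lemma~\ref{lem:Exhaust} applies.
\end{proof}

Fix a non-principal ultrafilter $\cU$ on $\omega$.
Ultrapowers by $\cU$ are $\aleph_1$-saturated, and commute with the formation of imaginary sorts.
We identify a model with its diagonal image in the ultrapower.

\begin{lem}
  \label{lem:Ultra}
  Let $M \preceq N$.
  \begin{enumerate}
  \item \label{item:UltraLimit}
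    Let $q \in \tS_x(M)$ and $a = [a_i] \in N^\cU$.
    Then $a \models q|M^\cU$ if and only if $\tp(a_i/M) \to q$ uniformly along $\cU$.
  \item \label{item:UltraSat}
    If $(N_\alpha)_{\alpha<\omega_1}$ is a strictly increasing chain of elementary submodels of $N$, then every type over $N_0^\cU$ is realised in $N^\cU$.
  \end{enumerate}
\end{lem}
\begin{proof}
  By {\L}o\'s's Theorem, $a \models q|M^\cU$ if and only if for every formula $\varphi$ and every sequence $(b_i)$ in $M$,
  \begin{gather*}
    \lim_\cU \, \bigl| \varphi(a_i,b_i) - d_q\varphi(b_i) \bigr| = 0.
  \end{gather*}
  Since the $b_i$ are arbitrary, this says that $\lim_\cU \partial_\varphi\bigl( \tp(a_i/M),q \bigr) = 0$.

  For the second item, an element of $N_{\alpha+1} \smallsetminus N_\alpha$ is at positive distance from $N_\alpha$, so it does not belong to $N_\alpha^\cU$.
  Apply Lemma~\ref{lem:SatChain} to the chain $(N_\alpha^\cU)$.
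\end{proof}

\begin{prp}
  \label{prp:Lift}
  Let $q_i \to q$ uniformly in $\tS_x(M)$, and let $r \in \tS_{xy}(M)$ extend $q$.
  Then, after passing to a subsequence, there are $r_i \in \tS_{xy}(M)$ extending $q_i$ such that $r_i \to r$ uniformly.
\end{prp}
\begin{proof}
  Let $N_0 \succeq M$ contain realisations $a_i \models q_i$, and let $N$ be the union of a strictly increasing elementary chain $(N_\alpha)_{\alpha<\omega_1}$.
  By Lemma~\ref{lem:Ultra}\ref{item:UltraLimit}, the element $a = [a_i] \in N_0^\cU$ realises $q|M^\cU$.
  By Lemma~\ref{lem:Ultra}\ref{item:UltraSat} there is $c = [c_i] \in N^\cU$ such that $(a,c) \models r|M^\cU$.
  Then $r_i = \tp(a_ic_i/M)$ tends to $r$ uniformly along $\cU$, and hence along a subsequence.
\end{proof}

\begin{rmk}
  In this proof every countable subset of $N^\cU$ lies in some $N_\alpha^\cU$.
  Hence $(N^\cU,M^\cU)$ is an $\aleph_1$-saturated beautiful pair in the sense of Poizat \cite{Poi83}.
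  By a theorem of Jiang \cite[Theorem~A]{Jia26}, the existence of such a pair is equivalent to the continuous version of the absence of the finite cover property.
  Proposition~\ref{prp:Lift} may thus be viewed as our substitute for the elimination of $\exists^\infty$.
\end{rmk}

\section{Uniform non-orthogonality}
\label{sec:Uniform}

We fix a non-compact set $X$, type-definable over a countable set.
Naming countably many parameters affects neither unidimensionality nor $\lambda$-stability, so we assume that $X$ is defined over $\emptyset$.

Every non-algebraic type forks with members of $X$ once suitable independent parameters are added.
The following quantity measures how much.

\begin{dfn}
  Let $q \in \tS_x(A)$ be stationary, and let $\varphi(x;y,z)$ be a formula in which $z$ is a $k$-tuple of variables in the sort of $X$.
  We let
  \begin{gather*}
    \nu_\varphi(q) = \sup \, \bigl| \varphi(a;b,c) - d_q\varphi(b,c) \bigr|,
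  \end{gather*}
  where the supremum is over all $b$, all $a \models q|Ab$ and all $c \in X^k$.
\end{dfn}

Given $B \supseteq A$, a triple $(a,b,c)$ as above can be moved over $A$ so as to be independent from $B$.
Hence $\nu_\varphi(q|B) = \nu_\varphi(q)$.

We wish to show that near a non-algebraic type, the quantities $\nu_\varphi$ cannot all become small.
This does not follow from Proposition~\ref{prp:Lift} alone.
When a configuration $(a,b,c)$ is lifted to a nearby type, the new $c$ lies only in a logical neighbourhood of $X$, about which we know nothing.
We first find one type for which this difficulty does not arise, and then pass through it to all others.

\subsection{Steady types}

Let $M$ be a separable model.
Let $K$ be the space of types over $M$ of pairs $(\bar c,z)$, where $\bar c$ is a real $\omega$-tuple and $z \in X^\omega$.
In the logic topology $K$ is compact and metrisable.
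For a real $1$-type $u$ over $M$, let $C(u) \subseteq K$ be the non-empty closed set given by $\bar c \models u^{(\omega)}$.

\begin{dfn}
  A type $u \in \tS_1(M)$ is \emph{steady} if whenever $u_i \to u$ uniformly in $\tS_1(M)$ and $s \in C(u)$, there are $s_i \in C(u_i)$ which converge to $s$ in the logic topology.
\end{dfn}

The following is an instance of Fort's theorem on semi-continuous set-valued maps \cite{For51}.

\begin{lem}
  \label{lem:Steady}
  There exists a non-algebraic steady type over $M$.
\end{lem}
\begin{proof}
  Give $\tS_1(M)$ the uniform topology, and let $\rho$ be a metric inducing the topology of $K$.
  By Lemma~\ref{lem:Unif}\ref{item:UnifPower}, the set of pairs $(u,s)$ with $s \in C(u)$ is closed.
  Since $K$ is compact, each function $h_s(u) = \rho\bigl( s,C(u) \bigr)$, for $s \in K$, is lower semi-continuous.
  Its points of continuity therefore form a comeagre set.
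  As $|h_s - h_{s'}| \leq \rho(s,s')$ and $K$ is separable, there is a comeagre set at whose points all the $h_s$ are continuous.
  Every such point is steady.
  The non-algebraic types form a non-empty open subset of a completely metrisable space, so one of them is steady.
\end{proof}

\subsection{Arbitrary types}

The following is the heart of the proof of the main theorem.

\begin{thm}
  \label{thm:Uniform}
  Let $(q_i)_{i<\omega}$ be stationary types which converge uniformly to a non-algebraic stationary type $q$.
  Then there is a formula $\varphi$ such that $\limsup_i \nu_\varphi(q_i) > 0$.
\end{thm}
\begin{proof}
  The statement only depends on the definitions of the types, so we may assume that they are all types over one separable model $M$.
  We are free to pass to subsequences.

  Let $u$ be a non-algebraic steady type over $M$.
  Apply Lemma~\ref{lem:Internal} to $u$, obtaining $c,b,z,e$, and let $s = \tp(cbz/M) \in C(u)$.
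  Write $e = f(c)$, where $f$ is an $M$-definable function on the realisations of $u$.
  Then
  \begin{gather}
    \label{eq:Dcl}
    (c',b',z') \models s \quad \Longrightarrow \quad f(c') \in \dcl(Mb'z').
  \end{gather}
  The types $q$ and $\tp(e/M)$ are not orthogonal.
  By Lemma~\ref{lem:Orth}\ref{item:OrthPower} there are $\bar a \models q^{(\omega)}$ and a sequence $\bar c = (c_j)_{j<\omega}$ of realisations of $u$ such that
  \begin{gather}
    \label{eq:Fork}
    \bar a \nind_M \bigl( f(c_j) \bigr)_{j<\omega}.
  \end{gather}

  We first lift $\bar c$.
  By Lemma~\ref{lem:Unif}\ref{item:UnifPower} and Proposition~\ref{prp:Lift}, there are $\bar a^i \models q_i^{(\omega)}$ and $\bar c^i$ such that
  \begin{gather*}
    \tp(\bar a^i\bar c^i/M) \to \tp(\bar a\bar c/M) \quad \text{uniformly}.
  \end{gather*}
  In particular, for each $j$ the types $u^i_j = \tp(c^i_j/M)$ tend to $u$ uniformly.

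  We now bring in members of $X$.
  Since $u$ is steady, there are $b^i_j$ and $z^i_j \in X^\omega$ such that $(c^i_j,b^i_j) \models (u^i_j)^{(\omega)}$ and such that, for each $j$,
  \begin{gather*}
    \tp(c^i_jb^i_jz^i_j/M) \to s \quad \text{in the logic topology}.
  \end{gather*}
  Only the type of $b^i_jz^i_j$ over $Mc^i_j$ is prescribed.
  Proceeding by induction on $j$, we may therefore arrange that $b^i_j \ind_{Mc^i_j} \bar a^i\,b^i_{<j}$.
  Since $b^i_j \ind_M c^i_j$, it follows that $b^i_j \ind_M \bar a^i\,b^i_{<j}$.
  Hence $\bar b^i = (b^i_j)_{j<\omega}$ is independent from $\bar a^i$ over $M$, and
  \begin{gather}
    \label{eq:Generic}
    a^i_k \models q_i \,|\, M a^i_{<k} \bar b^i \qquad \text{for all } i,k.
  \end{gather}

  Finally we pass to the limit.
  Along a subsequence, $\tp(\bar a^i\bar c^i\bar b^i\bar z^i/M)$ converges in the logic topology.
  The limit extends $\tp(\bar a\bar c/M)$, so it is of the form $\tp(\bar a\bar c\bar b\bar z/M)$.
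  Each triple $(c_j,b_j,z_j)$ realises $s$.
  By \eqref{eq:Dcl} and \eqref{eq:Fork} we get $\bar a \nind_M \bar b\bar z$, and by \eqref{eq:Chain} there is $k$ such that $a_k \nind_M a_{<k}\bar b\bar z$.
  Thus there are a formula $\varphi$, a tuple $m$ in $M$ and a finite sub-tuple $w$ of $\bar z$ such that
  \begin{gather*}
    \delta = \bigl| \varphi(a_k;\, m a_{<k} \bar b,\, w) - d_q\varphi(m a_{<k} \bar b,\, w) \bigr| > 0.
  \end{gather*}
  The right hand side is the value of an $M$-definable predicate.
  If $w^i$ denotes the corresponding sub-tuple of $\bar z^i$, then its value at $(a^i_k,a^i_{<k},\bar b^i,w^i)$ tends to $\delta$.
  Since $\partial_\varphi(q_i,q) \to 0$, this remains true when $d_q\varphi$ is replaced with $d_{q_i}\varphi$.
  The entries of $w^i$ belong to $X$, so by \eqref{eq:Generic} we have $\liminf \nu_\varphi(q_i) \geq \delta$ along our subsequence.
\end{proof}

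\section{The main theorem}
\label{sec:Main}

We keep $T$ and $X$ as in the previous section.

\subsection{The length of the analysis}

Recall that $\tp(e/A)$ is \emph{$X$-internal} if $e \in \dcl(Abz)$ for some $z \in X^\omega$ and some $b$ with $b \ind_A e$.
Unidimensionality implies by a routine induction that every type can be analysed by $X$-internal types in some countable ordinal number of steps.
We show that the process is complete at the first limit stage.
In classical logic this amounts to saying that the analysis of a finite tuple is finite.

\begin{thm}
  \label{thm:Analysis}
  Given $a$ and $A$, let $A_0 = \acl(A)$ and
  \begin{gather*}
    A_{n+1} = \acl\bigl( A_n \cup \{ e \in \acl(Aa) \colon \tp(e/A_n) \text{ is $X$-internal} \} \bigr).
  \end{gather*}
  Then $a \in \acl\bigl( \bigcup_{n<\omega} A_n \bigr)$.
\end{thm}
\begin{proof}
  Let $q_n = \tp(a/A_n)$.
  We claim that $\nu_\varphi(q_n) \leq \partial_\varphi(q_n,q_{n+1})$ for every $\varphi$.
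  In computing $\nu_\varphi(q_n)$ we may keep the realisation $a$ fixed, so let $b \ind_{A_n} a$ and $c \in X^k$.
  The element $e = \Cb\bigl( \stp(bc/A_na) \bigr)$ belongs to $\acl(Aa)$.
  It is definable over a Morley sequence $(b_lc_l)$ in $\stp(bc/A_na)$, and $(b_l)_{l<\omega} \ind_{A_n} a$.
  So $\tp(e/A_n)$ is $X$-internal and $e \in A_{n+1}$.
  It follows that $a \ind_{A_{n+1}} bc$, whence $\varphi(a;b,c) = d_{q_{n+1}}\varphi(b,c)$.
  This proves the claim.

  By Lemma~\ref{lem:Unif}\ref{item:UnifSets}, $q_n$ converges uniformly to $q = \stp\bigl( a/\bigcup A_n \bigr)$.
  By the claim, $\nu_\varphi(q_n) \to 0$ for every $\varphi$.
  By Theorem~\ref{thm:Uniform}, $q$ is algebraic.
\end{proof}

\subsection{Counting types}

\begin{thm}
  \label{thm:Main}
  Let $\lambda \geq 2^{\aleph_0}$.
  Then $T$ is $\lambda$-stable if and only if $X$ is.
\end{thm}
\begin{proof}
  Only one direction requires a proof, so assume that $X$ is $\lambda$-stable.
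  Let $M$ have density character at most $\lambda$.
  We shall find $M^+ \succeq M$, again of density character at most $\lambda$, to which every non-algebraic type over $M$ has a forking extension.
  This is enough.
  Indeed, iterating the construction $\omega_1$ times and applying Lemma~\ref{lem:Exhaust}, we obtain a model of density character at most $\lambda$ which realises every type over $M$.

  Choose a directed family $(M_s)$ of at most $\lambda$ separable elementary submodels of $M$ with dense union, indexed for instance by the finite subsets of a dense set.
  Over each $M_s$ there are at most $2^{\aleph_0}$ types of countable real tuples.
  So there is $N \succeq M$, of density character at most $\lambda$, which realises $t|M$ for every such type $t$ over every $M_s$.
  It then does the same for types of imaginaries.
  Let $M^+ = N'$ be given by Lemma~\ref{lem:Approx}.

  Let $q \in \tS_x(M)$ be non-algebraic, and let $q_s = q\rest_{M_s}$.
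  By Lemma~\ref{lem:Unif}\ref{item:UnifDirected}, some sequence of types $q_s$ converges uniformly to $q$.
  By Theorem~\ref{thm:Uniform} there are $\varphi$, $\delta > 0$ and $s$ such that
  \begin{gather*}
    \nu_\varphi(q_s) > 2\delta, \qquad \partial_\varphi(q_s,q) < \delta.
  \end{gather*}
  Choose $b$, $a \models q_s|M_sb$ and $c \in X^k$ such that
  \begin{gather}
    \label{eq:Witness}
    \bigl| \varphi(a;b,c) - d_{q_s}\varphi(b,c) \bigr| > 2\delta.
  \end{gather}
  Let $b' \in N$ realise $\tp(b/M_s)|M$, and let $a' \models q|N$.
  From $b' \ind_{M_s} M$ and $b' \ind_M a'$ we get $b' \ind_{M_s} a'$, so $a'b' \equiv_{M_s} ab$ by stationarity.
  Since \eqref{eq:Witness} is preserved by automorphisms fixing $M_s$, we may assume that $b \in N$ and $a \models q$.
  We then have
  \begin{gather*}
    \bigl| \varphi(a;b,c) - d_q\varphi(b,c) \bigr| > \delta.
  \end{gather*}
  This inequality, and the fact that $a \models q$, are preserved by automorphisms fixing $N$.
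  By such an automorphism we can bring $c$ as close as we wish to a tuple $c'$ in $M^+$.
  By uniform continuity we obtain $\varphi(a;b,c') \neq d_q\varphi(b,c')$.
  Thus $\tp(a/M^+)$ is a forking extension of $q$.
\end{proof}

The bound on $\lambda$ cannot be removed.
The theory $\Th(\mathbb{Z},+)$ is unidimensional and its divisible elements form an $\aleph_0$-stable set, but the theory is $\lambda$-stable only for $\lambda \geq 2^{\aleph_0}$.

Recall that a stationary type is \emph{minimal} if it is not algebraic but all its forking extensions are.

\begin{cor}
  \label{cor:Main}
  Let $T$ be a unidimensional theory in a countable language.
  \begin{enumerate}
  \item If some non-compact type-definable set, over any parameters, is superstable, then $T$ is superstable.
  \item If $T$ has a minimal type, then some non-compact set type-definable over a countable set is $\aleph_0$-stable, and $T$ is superstable.
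  \item If $T$ has an infinite uniformly discrete type-definable set, then it has a minimal type.
  \end{enumerate}
\end{cor}
\begin{proof}
  Let $p$ be a non-algebraic type over a model $M$, let $M_0 \preceq M$ be a separable model over which it is defined, and let $X$ be the set of realisations of $p\rest_{M_0}$.
  Let $N \succeq M_0$.
  When counting types over $N$ we may assume that $N \ind_{M_0} M$.
  Every type in $\tS_X(N)$ has a realisation $a$ with $a \ind_N M$.
  For such an $a$ we have $aN \ind_{M_0} M$, so $a \models p$.

  If $p$ lies in a superstable set $Y$, this shows that every type in $\tS_X(N)$ is the restriction of a type in $Y$ over a model containing $NM$.
  So $X$ is superstable.
  If $p$ is minimal, then either $a \ind_M N$, and hence $a \ind_{M_0} N$, or else $a \in \acl(NM)$, and hence $a \in N$.
  So $\tS_X(N)$ contains a single non-algebraic type, and $X$ is $\lambda$-stable for all $\lambda$.
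  In both cases Theorem~\ref{thm:Main} applies.

  For the last item, a type in a uniformly discrete set is non-algebraic if and only if it has infinitely many realisations, and by compactness this is preserved under unions of chains.
  A chain of non-algebraic forking extensions in such a set can therefore be continued through limit stages.
  By local character it stops before $\omega_1$, at a minimal type.
\end{proof}

In particular we recover Hrushovski's theorem for countable classical theories.
In the other direction, no non-compact type-definable set in an algebraically closed metric valued field is superstable, in any imaginary sort.

\begin{qst}
  Does Corollary~\ref{cor:Main}(i) hold in uncountable languages?
\end{qst}

\section{An application: categoricity and definability of groups}
\label{sec:Groups}

We turn to the gap between superstability and $\aleph_0$-stability, still assuming that $T$ is unidimensional.
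Type-definable groups may live in imaginary sorts and may use arbitrary parameters.

\subsection{Binding groups}

Let $X$ be as in Section~\ref{sec:Uniform}.

\begin{lem}
  \label{lem:StabEmb}
  For every model $M$ and every $b$ there is a small $X_0 \subseteq X$ such that $b' \equiv_{MX_0} b$ implies $b' \equiv_{MX} b$.
\end{lem}
\begin{proof}
  Let $N$ be a small $\aleph_1$-saturated model containing $Mb$, and let $X_0 = X \cap N$.
  Let $c \in X^k$ and $p = \tp(c/N)$.
  The type $p$ is defined over a separable $N_0 \preceq N$, and $N$ contains a Morley sequence in $p\rest_{N_0}$.
  So the definitions of $p$ are over $X_0$.
  Hence $\tp(c/MX_0)$ is stationary, and since $c$ was arbitrary, $b \ind_{MX_0} X$.
  If $b' \equiv_{MX_0} b$ then $b' \ind_{MX_0} X$ as well, and for all $\varphi$ and all $m$ in $M$,
  \begin{gather*}
    \varphi(c;b',m) = d_p\varphi(b',m) = d_p\varphi(b,m) = \varphi(c;b,m).
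    \qedhere
  \end{gather*}
\end{proof}

\begin{prp}
  \label{prp:Binding}
  Assume that every type-definable group is definable.
  Then every non-algebraic type $q$ over a model $M$ has a realisation which forks over $M$ with a finite tuple from $X$.
\end{prp}
\begin{proof}
  Assume that every realisation of $q$ is independent from $X$ over $M$.
  Apply Lemma~\ref{lem:Internal} to $q$, and let $E$ be the set of realisations of the non-algebraic type $t$ obtained there.
  Members of $E$ are also independent from $X$ over $M$, so they all have the same type over $MX$.
  Let $s = \tp(eb'z'/M)$ be as in the second item of that lemma.

  For $b \models t^{(\omega)}$ and a family $\gamma = \bigl( z,(z_j)_{j<\omega} \bigr)$ of members of $X^\omega$, write $F(b,\gamma) = e$ if there is $b^* \models t^{(\omega)}$ such that
  \begin{gather*}
    (b^*_j,b,z_j) \models s \ \text{ for all } j,
    \qquad \text{and} \qquad
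    (e,b^*,z) \models s.
  \end{gather*}
  The first conditions determine $b^*$ and the last one determines $e$.
  So $F$ is a partial function with values in $E$, whose graph is type-definable over $M$.
  For each $b \models t^{(\omega)}$ the function $F(b,\cdot)$ is onto $E$: given $e \in E$, take $b^* \models t^{(\omega)}|Mbe$.

  Fix $b \models t^{(\omega)}$, and let $G = \{ g \colon g \equiv_{MX} b \}$.
  By Lemma~\ref{lem:StabEmb} this is the set of realisations of $\tp(b/MX_0)$ for a small $X_0$, so it is type-definable.
  For $g \in G$, the rule
  \begin{gather*}
    \sigma_g\bigl( F(b,\gamma) \bigr) = F(g,\gamma)
  \end{gather*}
  defines a permutation of $E$ which is elementary over $MX$ and sends $b$ to $g$ coordinate-wise.
  Conversely, if $\sigma$ is a permutation of $E$ which is elementary over $MX$, then $\sigma(b) \in G$ and $\sigma = \sigma_{\sigma(b)}$.
  Thus $G$ is a group under $g \cdot h = \sigma_g(h)$.
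  The graph of this law is type-definable, since $g \cdot h = h'$ if and only if for every $j$ there is $\gamma$ with $F(b,\gamma) = h_j$ and $F(g,\gamma) = h'_j$.

  By assumption $G$ is a definable set.
  All members of $E$ have the same type over $MX_0$, so the projection of $G$ on its first coordinate is $E$.
  Therefore $E$ is definable \cite[Section~1]{Ben10b}.
  Being invariant over $M$, it is definable over $M$ \cite[Section~1]{Ben10a}.
  A non-empty set definable over $M$ has a point in $M$, contradicting the fact that $t$ is not algebraic.
\end{proof}

\subsection{Categoricity}

A theory is \emph{uncountably categorical} if it has a unique model in each uncountable density character.

\begin{fct}
  \label{fct:Known}
  \begin{enumerate}
  \item A countable uncountably categorical theory is $\aleph_0$-stable \textnormal{\cite{Ben05}}.
  \item In an $\aleph_0$-stable theory all type-definable groups are definable \textnormal{\cite[Theorem~4.1]{Ben10b}}.
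  \end{enumerate}
\end{fct}

For unidimensional theories the first item has a converse, as in classical logic.
It follows quickly from Section~\ref{sec:Lifting}, and we include the argument for completeness.

\begin{lem}
  \label{lem:Cat}
  If $T$ is $\aleph_0$-stable, then it is uncountably categorical.
\end{lem}
\begin{proof}
  Let $N$ be a non-separable model and let $M \preceq N$ be separable.
  For each $\varepsilon > 0$, the space $\tS_1(M)$ is covered by countably many closed metric balls of radius $\varepsilon$.
  These are closed in the logic topology, hence in the uniform topology, so the union of their uniform interiors is dense.
  By Baire's Theorem there is a non-algebraic $p \in \tS_1(M)$ such that uniform convergence to $p$ implies metric convergence to $p$.
  There is a strictly increasing chain of length $\omega_1$ between $M$ and $N$.
  So by Lemma~\ref{lem:Ultra} there are $c_i \in N$ such that $\tp(c_i/M) \to p$ along $\cU$.
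  Let $M' \preceq N$ be separable and contain $M$ and the $c_i$.

  We claim that every non-algebraic $q \in \tS(M)$ has a forking extension to $M'$.
  Let $a \models q$.
  By Lemma~\ref{lem:Orth}\ref{item:OrthSat} and Lemma~\ref{lem:Ultra}, the ultrapower of a large enough model containing $Ma$ contains $c' = [c'_i] \models p|M^\cU$ with $a \nind_{M^\cU} c'$.
  So there are $\varphi$, $\delta > 0$ and tuples $m_i$ in $M$ such that, for $\cU$-almost all $i$,
  \begin{gather*}
    \bigl| \varphi(a;m_i,c'_i) - d_q\varphi(m_i,c'_i) \bigr| > \delta.
  \end{gather*}
  The distance between $\tp(c'_i/M)$ and $\tp(c_i/M)$ tends to zero along $\cU$.
  For a suitable $i$ we can thus move $ac'_i$ over $M$ so that $c'_i$ is very close to $c_i$, and then $a \nind_M c_i$.

  Iterating the claim inside $N$ and applying Lemma~\ref{lem:Exhaust}, we see that every non-separable model is $\aleph_1$-saturated.
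  Now let $M \preceq N$ be non-separable and of smaller density character than $N$.
  Lemma~\ref{lem:SatChain}, applied to a chain between $M$ and $N$, shows that $N$ realises every type over $M$.
  So every non-separable model is saturated, and is determined by its density character.
\end{proof}

\begin{thm}
  \label{thm:Groups}
  Let $T$ be a unidimensional theory in a countable language.
  Assume that some non-compact set $X$, type-definable over a countable set, is $\aleph_0$-stable; this holds if $T$ has a minimal type.
  Then the following are equivalent:
  \begin{enumerate}
  \item $T$ is uncountably categorical.
  \item $T$ is $\aleph_0$-stable.
  \item Every type-definable group is definable.
  \end{enumerate}
\end{thm}
\begin{proof}
  In view of Fact~\ref{fct:Known} and Lemma~\ref{lem:Cat}, it remains to prove that (iii) implies (ii).
  For this we may name the parameters of $X$.
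  Let $M_0$ be a separable model, let $M_{n+1} = M_n'$ be given by Lemma~\ref{lem:Approx} with $\lambda = \aleph_0$, and let $M$ be the completion of $\bigcup M_n$.
  We show that every $q_0 \in \tS_x(M_0)$ is realised in the separable model $M$.

  Let $\Phi$ be a countable dense family of formulae $\varphi(x;y,z)$, where $y$ is a finite real tuple and $z$ a finite tuple in the sort of $X$.
  List $\Phi$ as $(\varphi_n)_{n<\omega}$, each formula occurring infinitely often.
  Given $q_n \in \tS_x(M_n)$, let
  \begin{gather*}
    \delta_{\varphi,n} = \sup \, \bigl\{ \partial_\varphi(q',q_n) \colon q_n \subseteq q' \in \tS_x(M_{n+1}) \bigr\},
  \end{gather*}
  and choose an extension $q_{n+1} \in \tS_x(M_{n+1})$ of $q_n$ such that $\partial_{\varphi_n}(q_{n+1},q_n) \geq \frac12 \delta_{\varphi_n,n}$.
  The $q_n$ determine a type $q \in \tS_x(M)$, to which they converge uniformly by Lemma~\ref{lem:Unif}\ref{item:UnifDirected}.
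  Hence
  \begin{gather}
    \label{eq:Greedy}
    \liminf_n \delta_{\varphi,n} = 0 \qquad \text{for every } \varphi \in \Phi.
  \end{gather}

  Assume that $q$ is not algebraic.
  By Proposition~\ref{prp:Binding} there are $a \models q$, $c \in X^k$, $\varphi \in \Phi$, a finite tuple $m$ in $M$ and $\delta > 0$ such that
  \begin{gather*}
    \bigl| \varphi(a;m,c) - d_q\varphi(m,c) \bigr| > 3\delta.
  \end{gather*}
  By density we may take $m$ in some $M_{n_0}$.
  For all large $n$ we then have $| \varphi(a;m,c) - d_{q_n}\varphi(m,c) | > 2\delta$.
  Moving $ac$ over $M_n$ so that $c$ is close enough to a tuple in $M_{n+1}$, we get $\delta_{\varphi,n} > \delta$.
  This contradicts \eqref{eq:Greedy}.
  So $q$ is algebraic, and $q_0$ is realised in $M$.
\end{proof}

We do not know whether the assumption on $X$ is needed.
Metric valued fields give no counterexample.
There the valuation ring is a type-definable additive group which is not definable, since all the elements of value slightly greater than $1$ are at distance $1$ from it.

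\begin{qst}
  Is a countable unidimensional theory in which all type-definable groups are definable necessarily $\aleph_0$-stable?
\end{qst}

\begin{thebibliography}{BBHU08}

\bibitem[BBHU08]{BBHU08}
I.~Ben Yaacov, A.~Berenstein, C.~W. Henson, and A.~Usvyatsov, \emph{Model theory for metric structures}, Model theory with applications to algebra and analysis, vol.~2, London Math. Soc. Lecture Note Ser., vol. 350, Cambridge University Press, 2008, pp.~315--427.

\bibitem[Ben05]{Ben05}
I.~Ben Yaacov, \emph{Uncountable dense categoricity in cats}, J. Symbolic Logic \textbf{70} (2005), no.~3, 829--860.

\bibitem[Ben10a]{Ben10a}
I.~Ben Yaacov, \emph{Stability and stable groups in continuous logic}, J. Symbolic Logic \textbf{75} (2010), no.~3, 1111--1136, arXiv:0810.4087.

\bibitem[Ben10b]{Ben10b}
I.~Ben Yaacov, \emph{Definability of groups in $\aleph_0$-stable metric structures}, J. Symbolic Logic \textbf{75} (2010), no.~3, 817--840, arXiv:0802.4286.

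\bibitem[Ben14]{Ben14}
I.~Ben Yaacov, \emph{Model theoretic properties of metric valued fields}, J. Symbolic Logic \textbf{79} (2014), no.~3, 655--675, arXiv:0907.4560.

\bibitem[BU10]{BU10}
I.~Ben Yaacov and A.~Usvyatsov, \emph{Continuous first order logic and local stability}, Trans. Amer. Math. Soc. \textbf{362} (2010), no.~10, 5213--5259, arXiv:0801.4303.

\bibitem[For51]{For51}
M.~K. Fort, Jr., \emph{Points of continuity of semi-continuous functions}, Publ. Math. Debrecen \textbf{2} (1951), 100--102.

\bibitem[Han20]{Han20}
J.~Hanson, \emph{Strongly minimal sets and categoricity in continuous logic}, arXiv:2011.00610.

\bibitem[Hru90]{Hru90}
E.~Hrushovski, \emph{Unidimensional theories are superstable}, Ann. Pure Appl. Logic \textbf{50} (1990), 117--138.

\bibitem[Jia26]{Jia26}
C.~Jiang, \emph{Beautiful pairs and elimination of $\exists^\infty$ in continuous logic}, arXiv:2612.48017.

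\bibitem[Pil96]{Pil96}
A.~Pillay, \emph{Geometric stability theory}, Oxford Logic Guides, vol.~32, Clarendon Press, Oxford, 1996.

\bibitem[Pil03]{Pil03}
A.~Pillay, \emph{On countable simple unidimensional theories}, J. Symbolic Logic \textbf{68} (2003), no.~4, 1377--1384.

\bibitem[Poi83]{Poi83}
B.~Poizat, \emph{Paires de structures stables}, J. Symbolic Logic \textbf{48} (1983), no.~2, 239--249.

\bibitem[Sha11]{Sha11}
Z.~Shami, \emph{Countable hypersimple unidimensional theories}, J. Lond. Math. Soc. (2) \textbf{83} (2011), no.~2, 309--332.

\end{thebibliography}

\end{document}
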